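\documentclass[10pt,draftclsnofoot]{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{Feedback capacity and coding for the noisy permutation channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the noisy permutation channel, the outputs of a discrete memoryless channel $W$ are shuffled before they reach the decoder, and the rate of a code with $M$ messages and length $n$ is $\log M/\log n$. We determine the capacity of this channel when the encoder observes the outputs of $W$ causally. For every $W$, with no restriction on its zero entries, the feedback capacity is $d=\rank(W)-1$. The converse states that every code satisfies $M(1-P_e)\le\binom{n+d}{d}$, a bound that is met with equality by a noiseless channel. It is obtained from an explicit supersolution of a Bellman equation: the integral of the Poisson distribution over the cone spanned by the rows of $W$. A simple steering scheme matches the bound up to a constant factor. It follows that feedback at most doubles the capacity, and that it exactly doubles the capacity of every strictly positive channel. For such channels we also find the order of the logarithm of the optimal error probability, and we show that the capacity with $L$ rounds of transmission is $(1-2^{-L})d$.
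\end{abstract}

\section{Introduction}\label{sec:intro}
Suppose that $n$ bits are sent through a binary symmetric channel (BSC) with crossover probability $0<\alpha<1/2$, and that the outputs are then shuffled. All that the decoder learns is the number of ones. This number fluctuates by about $\sqrt n$, so about $\sqrt n$ messages can be distinguished. Now let the encoder see each output before it chooses the next input. It can then correct the fluctuations as they occur and distinguish a number of messages of order $n$. We will show that this doubling of the exponent is a general phenomenon. For an arbitrary discrete memoryless channel (DMC) $W$ followed by a random permutation, the feedback capacity is
\begin{equation}\label{eq:intro}
C^{\mathrm{fb}}(W)=\rank(W)-1 .
\end{equation}

The noisy permutation channel models storage in unordered pools and networks that deliver packets out of order. Codes in the space of multisets were studied in \cite{KT}, and the probabilistic model was formulated by Makur \cite{Makur}. He proved that the capacity without feedback satisfies $C(W)\ge(\rank(W)-1)/2$, and he gave upper bounds in terms of the output alphabet size and the number of extreme rows of $W$. Tang and Polyanskiy \cite{TP} proved that the lower bound is tight whenever all entries of $W$ are positive, and they treated several channels with zeros. Multiple access and identification were considered in \cite{LM} and \cite{SD}. In our setting the feedback is taken from the output of $W$, before the permutation, as when each written symbol is read back before it joins the pool. To the best of our knowledge, the capacity of this setting has not been determined before. It differs from feedback of entire shuffled blocks \cite{SD}, and from permuting channels with a finite memory \cite{CS}, whose rates are measured per channel use.

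Feedback does not change the ordinary capacity of a DMC \cite{Shannon}. For Gaussian channels with colored noise it can increase capacity, but at most by a factor of two \cite{CP}. By \eqref{eq:intro}, the same factor is a universal limit for permutation channels. Here the limit is attained by every strictly positive channel.

The difficulty in \eqref{eq:intro} lies in the converse. Counting output histograms gives only $|\cY|-1$. When $\rank(W)<|\cY|$, some linear statistics of the histogram are martingales under every encoder, and one has to show that these statistics carry no polynomial amount of information. The encoder does control their variance, however, and controlled martingales can be far more concentrated than a random walk: the probability of ending at a given point can decay as an arbitrarily small power of $n$ \cite{GPZ}. Central limit estimates of the kind that apply without feedback are therefore not available. We instead formulate the probability of producing a prescribed histogram as a dynamic programming (DP) problem, and we exhibit a function that dominates its value at every state. The total mass of this function can be computed exactly, and it depends on $W$ only through its rank.

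The coding scheme assigns a straight line to each message and keeps a linear statistic of the running histogram close to that line. Its rule is in the spirit of Blackwell's approachability strategy \cite{Blackwell}, and its analysis is a drift argument of the type introduced by Hajek \cite{Hajek}. The same rule, combined with the converse, also yields a lower bound on the error probability of arbitrary codes.

Section~\ref{sec:def} defines the problem, and Section~\ref{sec:results} states the results. The coding scheme is described in Section~\ref{sec:scheme} and analyzed in Section~\ref{sec:analysis}. Section~\ref{sec:DP} contains the DP problem and the converse, and Section~\ref{sec:summary} concludes. The remaining proofs are in the appendices.

\section{Notation and problem definition}\label{sec:def}
The alphabets $\cX$ and $\cY$ are finite. The channel is a stochastic matrix $W$ with entries $W(y|x)$ and rows $w_x\in\mathbb R^{\cY}$. It is \emph{strictly positive} if $\omega\triangleq\min_{x,y}W(y|x)>0$. Throughout,
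\[
r=\rank(W),\qquad d=r-1,\qquad \Pi=\mathrm{conv}\{w_x:x\in\cX\}.
\]
Since each row sums to one, the polytope $\Pi$ has dimension $d$. The Euclidean norm is $\|\cdot\|$, and $|\xi|=\sum_y\xi_y$ for $\xi\in\mathbb R_+^{\cY}$. The unit vectors of $\mathbb R^{\cY}$ are $\delta_y$, and those of $\mathbb R^r$ are $e_j$.

The \emph{histogram} of a sequence $y^n=(y_1,\dots,y_n)$ is $T(y^n)=\sum_{i}\delta_{y_i}$. It belongs to the set $\cT_n=\{t\in\mathbb Z_+^{\cY}:|t|=n\}$. For $t\in\cT_n$ and a probability vector $q$, the multinomial probability is $\Mult(t;q)=n!\prod_y q_y^{t_y}/t_y!$.

A message is drawn uniformly from $\{1,\dots,M\}$. At time $i$ the encoder chooses $X_i$ from the message and the past outputs $Y^{i-1}$, and $Y_i$ is drawn from $W(\cdot|X_i)$. After $n$ channel uses, the decoder receives $Y^n$ rearranged by an independent, uniformly distributed permutation. The model can be simplified as follows.

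\begin{lemma}\label{lem:suff}
The least average error probability is attained by a deterministic encoder and a deterministic decoder that depends only on $T(Y^n)$.
\end{lemma}
\begin{proof}
The error probability of a randomized code is an average over deterministic codes, so the encoder may be taken deterministic. Given the message and $Y^n$, the received sequence is uniform among the sequences with histogram $T(Y^n)$. Hence the posterior distribution of the message, and with it the maximum a posteriori decision, depends only on $T(Y^n)$.
\end{proof}

\begin{definition}\label{def:code}
An $(n,M)$ \emph{feedback code} consists of encoding functions
\[
f_i:\{1,\dots,M\}\times\cY^{i-1}\to\cX,\qquad i=1,\dots,n,
\]
and a decoding function $\Psi:\cT_n\to\{1,\dots,M\}$. It is an \emph{$L$-round code} if the block is divided in advance into $L$ consecutive rounds, of lengths $n_1,\dots,n_L\ge0$, and the inputs of each round depend only on the message and the outputs of earlier rounds.
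\end{definition}

The average error probability of a code is denoted by $P_e$, and its minimum over $(n,M)$ feedback codes by $P_e^*(n,M)$. For $0<\epsilon<1$, let $M^*(n,\epsilon)$ be the largest $M$ with $P_e^*(n,M)\le\epsilon$. Following \cite{Makur}, a rate $R\ge 0$ is \emph{achievable} if $P_e^*(n,\lceil n^R\rceil)\to0$, and the \emph{feedback capacity} $C^{\mathrm{fb}}(W)$ is the supremum of the achievable rates. Restricting to $L$-round codes defines $M_L^*(n,\epsilon)$ and $C_L(W)$. A one-round code makes no use of feedback, so $C_1(W)=C(W)$.

\section{Main Results}\label{sec:results}
We first give the feedback capacity and the optimal error probability. We then compare with the capacity without feedback, and describe the transition between the two.

\subsection{Feedback capacity}
\begin{theorem}[Feedback capacity]\label{thm:cap}
For every DMC,
\[
C^{\mathrm{fb}}(W)=\rank(W)-1 .
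\]
Moreover, $M^*(n,\epsilon)=\Theta(n^{d})$ as $n\to\infty$, for every fixed $0<\epsilon<1$.
\end{theorem}

The proof appears at the end of Section~\ref{sec:DP}. It rests on the next two theorems, the first of which holds at every block length.

\begin{theorem}[Converse]\label{thm:conv}
For every DMC, every $(n,M)$ feedback code satisfies
\begin{equation}\label{eq:conv}
M(1-P_e)\le\binom{n+d}{d}.
\end{equation}
\end{theorem}

The right-hand side is the number of histograms of length $n$ over $r$ letters. Thus no channel of rank $r$ outperforms the noiseless $r$-ary channel, for which \eqref{eq:conv} is attained with $P_e=0$. The theorem also gives a strong converse: at any rate $R>d$, the probability of correct decoding is $O(n^{d-R})$. Its proof is in Section~\ref{sec:DP}.

\begin{theorem}[Error probability]\label{thm:err}
Let $d\ge1$. There are constants $A>1$ and $c>0$, depending only on $W$, such that for all $n$ and $M$,
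\begin{equation}\label{eq:errup}
P_e^*(n,M)\le A\exp\left(-c\,nM^{-1/d}\right).
\end{equation}
If $W$ is strictly positive, there is also a constant $c'$ such that for all $n$ and all $M\ge2$,
\begin{equation}\label{eq:errlow}
P_e^*(n,M)\ge\exp\left(-c'(1+nM^{-1/d})\right).
\end{equation}
\end{theorem}

For a strictly positive channel and $0<R<d$, it follows that $-\log P_e^*(n,\lceil n^R\rceil)=\Theta(n^{1-R/d})$. The upper bound is proved in Section~\ref{sec:analysis}, and the lower bound in Appendix~\ref{app:err}.

The following special cases are obtained by computing the rank.

\begin{corollary}[Binary and erasure channels]
Every binary-input channel with two distinct rows has $C^{\mathrm{fb}}=1$. The $q$-ary erasure channel with erasure probability less than one has $C^{\mathrm{fb}}=q-1$.
\end{corollary}

\begin{corollary}[A rank-deficient channel]
The channel with rows $\frac12(\delta_1+\delta_3)$, $\frac12(\delta_1+\delta_4)$, $\frac12(\delta_2+\delta_3)$ and $\frac12(\delta_2+\delta_4)$ has $C^{\mathrm{fb}}=2$.
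\end{corollary}

The last channel has four outputs and four extreme rows, so its capacity cannot be read off from either of these numbers.

\subsection{Feedback increases capacity}
The effect of feedback is described most fully by counting rounds.

\begin{theorem}[Capacity with $L$ rounds]\label{thm:rounds}
Fix $L\ge1$ and $0<\epsilon<1$. For every DMC, $M_L^*(n,\epsilon)=\Omega\bigl(n^{(1-2^{-L})d}\bigr)$ and $C_L(W)\ge(1-2^{-L})d$. If $W$ is strictly positive, then
\[
M_L^*(n,\epsilon)=\Theta\bigl(n^{(1-2^{-L})d}\bigr),\qquad C_L(W)=(1-2^{-L})\,d .
\]
\end{theorem}

For $L=1$, the capacity statements are those of Makur \cite{Makur} and of Tang and Polyanskiy \cite{TP}. Each further round halves the gap to the feedback capacity. The proof is in Appendix~\ref{app:rounds}.

\begin{corollary}[Feedback gain]
For every DMC, $C(W)\le C^{\mathrm{fb}}(W)\le2C(W)$. If $W$ is strictly positive, then $C^{\mathrm{fb}}(W)=2C(W)$. If in addition $d\ge1$, no fixed number of rounds achieves $C^{\mathrm{fb}}(W)$.
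\end{corollary}
\begin{proof}
Combine Theorems~\ref{thm:cap} and \ref{thm:rounds}.
\end{proof}

\section{The Coding Scheme}\label{sec:scheme}
Assume that $d\ge1$. The scheme uses only $r$ inputs, labeled $1,\dots,r$, whose rows are linearly independent.

\subsection{An unbiased estimate of the input}
By linear independence, for each $j\le d$ there is a function $\phi_j:\cY\to\mathbb R$ such that $\sum_yW(y|x)\phi_j(y)$ equals $1$ for $x=j$ and $0$ for the other $x\le r$. Put $\phi_r=1-\sum_{j\le d}\phi_j$. The vector $\phi=(\phi_1,\dots,\phi_r)$ then satisfies
\begin{equation}\label{eq:phi}
\sum_{j=1}^r\phi_j(y)=1\quad(y\in\cY),\qquad \sum_yW(y|x)\phi(y)=e_x\quad(1\le x\le r).
\end{equation}
For a histogram $t$, let $\Phi(t)=\sum_yt_y\phi(y)$. This statistic is available to the decoder. Define
\[
B=\max_{y,j}\|\phi(y)-e_j\|>0,\qquad \gamma=\frac1{2r^{3/2}} .
\]
By convexity, $\|\phi(y)-p\|\le B$ for every probability vector $p\in\mathbb R^r$. Let $\cP$ be the set of probability vectors whose entries are all at least $1/(2r)$.

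\subsection{The steering rule}
The rule has two parameters: a direction $p\in\cP$, and an initial deviation $S_0\in\mathbb R^r$ whose entries sum to zero. At step $i$, the encoder transmits the index of a smallest entry of $S_{i-1}$, observes $Y_i$, and sets
\begin{equation}\label{eq:steer}
S_i=S_{i-1}+\phi(Y_i)-p .
\end{equation}
By \eqref{eq:phi}, the entries of every $S_i$ sum to zero, and $S_\ell=S_0+\Phi(T(Y^\ell))-\ell p$.

\subsection{Encoding and decoding}\label{sec:code}
Fix an integer $N\ge1$. The messages are the vectors $b\in\{0,\dots,N-1\}^d$, and message $b$ is assigned the direction
\begin{equation}\label{eq:grid}
p_j(b)=\frac{1+b_j/N}{2r}\quad(j\le d),\qquad p_r(b)=1-\sum_{j\le d}p_j(b).
\end{equation}
Since $p_r(b)>1/r$, we have $p(b)\in\cP$. The encoder applies the steering rule for $n$ steps with $p=p(b)$ and $S_0=0$. For each $j\le d$, the decoder outputs the value of $b_j$ for which $np_j(b)$ is nearest to $\Phi_j(T(Y^n))$. Adjacent candidates are $n/(2rN)$ apart, so decoding is correct whenever
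\begin{equation}\label{eq:correct}
\|\Phi(T(Y^n))-np(b)\|<\frac{n}{4rN}.
\end{equation}

\begin{remark}
For the BSC, the message determines a slope between $\alpha$ and $1-\alpha$. The encoder sends a one when the number of received ones lies below the line with this slope, and a zero when it lies above.
\end{remark}

\section{Scheme Analysis: Proof of the Upper Bound in Theorem~\ref{thm:err}}\label{sec:analysis}
The deviation has exponential tails, uniformly in the number of steps.

\begin{lemma}\label{lem:steer}
There are constants $A>1$ and $\eta>0$, depending only on $W$, with the following property. For every $p\in\cP$, every $\ell\ge0$, and every initial deviation with $\|S_0\|\le\gamma\ell/4$,
\[
\Pr[\|S_\ell\|\ge u]\le Ae^{-\eta u}\qquad\text{for all }u\ge0 .
\]
\end{lemma}
\begin{proof}
Condition on the past, write $s=S_{i-1}$, and let $\Delta=\phi(Y_i)-p$. Let $s_{\min}$ and $s_{\max}$ be the extreme entries of $s$. Then
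\begin{align*}
\E\langle s,\Delta\rangle\stackrel{(a)}=-\sum_jp_j(s_j-s_{\min})\stackrel{(b)}\le-\frac{s_{\max}-s_{\min}}{2r}\stackrel{(c)}\le-\gamma\|s\|,
\end{align*}
where
\begin{itemize}
\item[(a)] uses \eqref{eq:phi} and the choice of the input;
\item[(b)] keeps only the term of $s_{\max}$ and uses $p\in\cP$; and
\item[(c)] holds because $s_{\min}\le0\le s_{\max}$, which gives $\|s\|\le\sqrt r\,(s_{\max}-s_{\min})$.
\end{itemize}
For $s\ne0$, concavity of the square root gives
\[
\|s+\Delta\|\le\|s\|+\frac{2\langle s,\Delta\rangle+B^2}{2\|s\|}.
\]
Hence, when $\|s\|\ge a\triangleq B^2/\gamma$, the increment $\|S_i\|-\|s\|$ has mean at most $-\gamma/2$. It also lies in $[-B,B]$.

Hoeffding's lemma \cite{Hoeffding} states that $\E e^{\eta Z}\le e^{\eta\E Z+\eta^2B^2/2}$ for any random variable $Z\in[-B,B]$. With $\eta=\gamma/(2B^2)$, it yields $\E e^{\eta\|S_i\|}\le e^{-\eta\gamma/4}e^{\eta\|s\|}$ when $\|s\|\ge a$. When $\|s\|<a$, we have $\|S_i\|\le a+B$. Averaging over the past gives
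\[
\E e^{\eta\|S_i\|}\le e^{-\eta\gamma/4}\,\E e^{\eta\|S_{i-1}\|}+e^{\eta(a+B)},
\]
and therefore
\[
\E e^{\eta\|S_\ell\|}\le e^{\eta(\|S_0\|-\gamma\ell/4)}+\frac{e^{\eta(a+B)}}{1-e^{-\eta\gamma/4}}\le1+\frac{e^{\eta(a+B)}}{1-e^{-\eta\gamma/4}}\triangleq A .
\]
Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{eq:errup}]
Take $N=\lceil M^{1/d}\rceil\le2M^{1/d}$, and use any $M$ of the $N^d$ messages of Section~\ref{sec:code}. By \eqref{eq:correct} and Lemma~\ref{lem:steer}, each message has error probability at most $Ae^{-\eta n/(4rN)}$. This gives \eqref{eq:errup} with $c=\eta/(8r)$.
\end{proof}

\section{DP formulation and solution}\label{sec:DP}
This section proves the converse. We express the largest probability of producing a given histogram as the value of a DP problem, and then bound this value by an explicit function. No assumption is made on $W$.

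\subsection{Formulation as DP}
Suppose that the encoder wants the final histogram to equal $t$. The state is the part $z\in\mathbb Z^{\cY}$ of the histogram that has yet to be produced, and initially $z=t$. The action is the input $x$, the disturbance is the output $y\sim W(\cdot|x)$, and the next state is $z-\delta_y$. A unit reward is collected if the state is $0$ after $|t|$ steps.

The value function is defined by $V(0)=1$, by $V(z)=0$ for $z\notin\mathbb Z_+^{\cY}$, and by the Bellman equation
\begin{equation}\label{eq:bellman}
V(z)=\max_{x\in\cX}\sum_yW(y|x)V(z-\delta_y),\qquad z\in\mathbb Z_+^{\cY}\setminus\{0\}.
\end{equation}

\begin{lemma}\label{lem:DP}
Every $(n,M)$ feedback code satisfies $M(1-P_e)\le\sum_{t\in\cT_n}V(t)$.
\end{lemma}
\begin{proof}
Under any rule that chooses each input from the past outputs, $\Pr[T(Y^n)=t]\le V(t)$. This follows by induction on $n$: after the first output $y$, the rule continues as a rule of length $n-1$ that must produce $t-\delta_y$. Each message determines such a rule, so
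\[
M(1-P_e)=\sum_{t\in\cT_n}\Pr[T(Y^n)=t\mid\text{message }\Psi(t)]\le\sum_{t\in\cT_n}V(t).\qedhere
\]
\end{proof}

The sum in the lemma is the analogue, for adaptive inputs, of Shtarkov's normalizing sum in universal source coding \cite{Shtarkov}.

\subsection{A supersolution of the Bellman equation}
Let $\cK=\{\lambda q:\lambda\ge0,\ q\in\Pi\}$ be the cone generated by the rows of $W$. It is an $r$-dimensional convex cone contained in $\mathbb R_+^{\cY}$. Let $d\xi$ denote Lebesgue measure on its linear span. For $z\in\mathbb Z_+^{\cY}$ define
\begin{equation}\label{eq:U}
g_z(\xi)=\prod_y\frac{e^{-\xi_y}\xi_y^{z_y}}{z_y!},\qquad U(z)=\frac{\int_{\cK}g_z(\xi)\,d\xi}{\int_{\cK}e^{-|\xi|}\,d\xi}.
\end{equation}
For $z\notin\mathbb Z_+^{\cY}$, put $g_z=0$ and $U(z)=0$.

\begin{theorem}\label{thm:super}
The function $U$ has the following properties.
\begin{enumerate}
\item $U(0)=1$, and for all $x\in\cX$ and $z\in\mathbb Z^{\cY}$,
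\begin{equation}\label{eq:super}
U(z)\ge\sum_yW(y|x)\,U(z-\delta_y).
\end{equation}
\item If $Q$ is uniformly distributed on $\Pi$, then for $z\in\cT_n$,
\begin{equation}\label{eq:mixture}
U(z)=\binom{n+d}{d}\,\E[\Mult(z;Q)].
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
The identity $U(0)=1$ is immediate from \eqref{eq:U}. Fix $x$ and $z$, and for $s\ge0$ let
\[
F(s)=\int_{\cK}g_z(\xi+sw_x)\,d\xi=\int_{\cK+sw_x}g_z(\xi)\,d\xi .
\]
Since $w_x$ belongs to the convex cone $\cK$, we have $\cK+sw_x\subseteq\cK$. The integrand is nonnegative on $\cK$, so $F(s)\le F(0)$. Consequently,
\begin{align*}
0\ \ge\ F'(0^+)&\stackrel{(a)}=\int_{\cK}\sum_yW(y|x)\frac{\partial g_z}{\partial\xi_y}(\xi)\,d\xi\\
&\stackrel{(b)}=\int_{\cK}\Bigl(\sum_yW(y|x)g_{z-\delta_y}(\xi)-g_z(\xi)\Bigr)d\xi,
\end{align*}
where
\begin{itemize}
\item[(a)] is justified by dominated convergence, since for $0\le s\le1$ the derivative of the integrand is bounded by a polynomial in $|\xi|$ times $e^{-|\xi|}$; and
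\item[(b)] follows from $\partial g_z/\partial\xi_y=g_{z-\delta_y}-g_z$ and $\sum_yW(y|x)=1$.
\end{itemize}
Dividing by the normalizing constant gives \eqref{eq:super}.

For the second property, write $\xi=\lambda q$ with $\lambda=|\xi|$ and $q\in\Pi$. In these coordinates, $d\xi$ is a constant multiple of $\lambda^d\,d\lambda\,dq$, where $dq$ is the uniform probability measure on $\Pi$. For $z\in\cT_n$,
\[
g_z(\lambda q)=\frac{e^{-\lambda}\lambda^n}{n!}\Mult(z;q).
\]
The integral over $\lambda$ contributes $(n+d)!/n!$ to the numerator of \eqref{eq:U} and $d!$ to its denominator. This proves \eqref{eq:mixture}.
\end{proof}

\begin{remark}
The generating function of $U$ is the Laplace transform of the cone $\cK$, a classical object in the theory of convex cones \cite{Vinberg}. When the rows of $W$ are linearly independent, it factors as
\[
\sum_zU(z)\prod_yv_y^{z_y}=\prod_{x}\bigl(1-\langle w_x,v\rangle\bigr)^{-1}.
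\]
In that case $U(z)$ is the sum, over all input compositions, of the probability of observing $z$ without feedback. The integral extends this sum to dependent rows without increasing the order of its total mass.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
By \eqref{eq:bellman}, \eqref{eq:super} and induction on $|z|$, we have $V\le U$. Summing \eqref{eq:mixture} over $\cT_n$ gives
\begin{equation}\label{eq:mass}
\sum_{z\in\cT_n}U(z)=\binom{n+d}{d}\le(n+1)^d .
\end{equation}
Now apply Lemma~\ref{lem:DP}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
Theorem~\ref{thm:conv} gives $M^*(n,\epsilon)\le(n+1)^d/(1-\epsilon)$, and it shows that no rate above $d$ is achievable. This settles the case $d=0$. For $d\ge1$, the bound \eqref{eq:errup} tends to zero when $M=\lceil n^R\rceil$ and $R<d$. It also gives
\[
M^*(n,\epsilon)\ge\left\lfloor\left(\frac{cn}{\ln(A/\epsilon)}\right)^d\right\rfloor.\qedhere
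\]
\end{proof}

\section{Summary and concluding remarks}\label{sec:summary}
The feedback capacity of the noisy permutation channel equals $\rank(W)-1$ for every DMC, and the largest code size at a fixed error probability has been determined up to a constant factor. The converse comes from a single inequality. Under any adaptive choice of inputs, the distribution of the output histogram is at most $\binom{n+d}{d}$ times the uniform mixture of multinomial distributions over $\Pi$. This inequality does not refer to coding, and it may be useful elsewhere when counts are collected adaptively.

Two questions are not answered here. The first is the leading constant of $M^*(n,\epsilon)$. The second is the value of $C_L(W)$ for channels with zero entries. The formula of Theorem~\ref{thm:rounds} cannot hold for all of them, since a noiseless channel has $C_1=C^{\mathrm{fb}}$.

\appendices
\section{Proof of the Lower Bound in Theorem~\ref{thm:err}}\label{app:err}
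The idea is that a very reliable code tolerates arbitrary changes to its last few inputs. Those inputs can then carry a second message, and Theorem~\ref{thm:conv} limits the total.

Let $W$ be strictly positive, and consider an $(n,M)$ code with $M\ge2$, decoder $\Psi$ and error probability $P_e$. Fix $u>0$ with $Ae^{-\eta u}\le1/4$, and put
\[
N=\left\lceil\frac{2(n+1)}{M^{1/d}}\right\rceil,\qquad \ell=\left\lceil\frac{16uNd}{\gamma}\right\rceil .
\]
Since $\ell$ is at most a constant times $1+nM^{-1/d}$, it suffices to prove
\begin{equation}\label{eq:goal}
P_e\ge\omega^{\ell}/4 .
\end{equation}
If $\ell>n$, fix any output sequence. It has probability at least $\omega^n$ under every message, and it causes an error for $M-1$ of them. Thus $P_e\ge\omega^n/2$, and \eqref{eq:goal} holds.

Assume now that $\ell\le n$. We construct a code for the $MN^d$ pairs $(m,b)$, where $m$ is an original message and $b\in\{0,\dots,N-1\}^d$. During the first $n-\ell$ steps, the new encoder follows the original encoder for $m$. It then computes
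\[
Z=\Phi(T(Y^{n-\ell}))+\ell p,\qquad p=(1/r,\dots,1/r).
\]
For $j\le d$, it chooses $S_{0,j}\in[0,2uN)$ so that $Z_j-S_{0,j}\equiv2ub_j\pmod{2uN}$, and it chooses $S_{0,r}$ so that the entries of $S_0$ sum to zero. Then $\|S_0\|\le4uNd\le\gamma\ell/4$. In the last $\ell$ steps it applies the steering rule with parameters $p$ and $S_0$.

At the end, $\Phi(T(Y^n))=Z-S_0+S_\ell$, and hence
\[
\Phi_j(T(Y^n))\equiv2ub_j+S_{\ell,j}\pmod{2uN},\qquad j\le d .
\]
The new decoder therefore recovers $b$ by rounding whenever $\|S_\ell\|<u$. By Lemma~\ref{lem:steer}, applied conditionally on the first $n-\ell$ outputs, this fails with probability at most $1/4$.

The message $m$ is estimated by $\Psi$. The two codes give the same law to $Y^{n-\ell}$, and under the original code every continuation has conditional probability at least $\omega^\ell$. So the probability of each $y^n$ under $(m,b)$ is at most $\omega^{-\ell}$ times its probability under $m$ in the original code. The average probability of an error in $m$ is thus at most $\omega^{-\ell}P_e$.

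Theorem~\ref{thm:conv}, applied to the new code, now gives
\[
\frac34-\omega^{-\ell}P_e\le\frac{(n+1)^d}{MN^d}\le\frac12,
\]
which is \eqref{eq:goal}. $\hfill\blacksquare$

\section{Proof of Theorem~\ref{thm:rounds}}\label{app:rounds}
The case $d=0$ follows from Theorem~\ref{thm:conv}, so let $d\ge1$. Constants in this appendix may depend on $W$, $L$ and $\epsilon$.

\subsection{Achievability}
Each round corrects the deviation left by the preceding one. The resulting schedule of iterated square roots resembles those used for batched bandit problems \cite{PRCS}. Put
\[
\kappa=B\sqrt{L/\epsilon}+\sqrt r,\qquad \ell_1=n,\qquad \ell_{j+1}=\lceil2r\kappa\sqrt{\ell_j}\,\rceil .
\]
Let $n_j=\ell_j$ for $2\le j\le L$, and let $n_1=n-\sum_{j=2}^L\ell_j$, which is positive for large $n$. Messages, directions and decoder are as in Section~\ref{sec:code}, with
\[
N=\left\lfloor \frac{n}{5r\kappa\sqrt{\ell_L}}\right\rfloor .
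\]

Let $p=p(b)$, and let $T_j$ be the histogram of round $j$. Define $S^{(0)}=0$ and $S^{(j)}=S^{(j-1)}+\Phi(T_j)-n_jp$. Suppose that $\|S^{(j-1)}\|\le n_j/(2r)$. Then the vector $n_jp-S^{(j-1)}$ is nonnegative, and its entries sum to $n_j$. Round its entries up or down to obtain an integer vector $k$ with the same sum, and send input $x$ exactly $k_x$ times. If the supposition fails, the inputs are arbitrary.

Given the past, $\Phi(T_j)-k$ is a sum of $n_j$ independent centered vectors, each of norm at most $B$. By Chebyshev's inequality, its norm is at most $B\sqrt{Ln_j/\epsilon}$ except with probability $\epsilon/L$. Rounding contributes at most $\sqrt r$, so outside the exceptional event $\|S^{(j)}\|\le\kappa\sqrt{\ell_j}$. For $j<L$ this is at most $n_{j+1}/(2r)$, which is the supposition for the next round.

Thus, for every message, with probability at least $1-\epsilon$ we have
\[
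\|S^{(L)}\|\le\kappa\sqrt{\ell_L}<\frac{n}{4rN},
\]
and \eqref{eq:correct} holds. Since $\ell_L=O(n^{2^{1-L}})$, the code has $N^d=\Omega(n^{(1-2^{-L})d})$ messages. As $\epsilon$ is arbitrary and the bound holds for each message, every rate below $(1-2^{-L})d$ is achievable.

\subsection{Two estimates}
Let $W$ be strictly positive, and write $D=|\cY|-1$.

\begin{lemma}\label{lem:est}
\begin{enumerate}
\item There is a constant $c_1$ such that $\Pr[T(Y^\ell)=t]\le c_1\ell^{-D/2}$ for every $\ell\ge1$, every fixed input sequence, and every $t$.
\item For every $\kappa>0$ there is a constant $c_2>0$ such that $U(z)\ge c_2\nu^{(d-D)/2}$ whenever $\nu\ge1$, $z\in\cT_\nu$ and $\dist(z,\nu\Pi)\le\kappa\sqrt\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every row of $W$ is a mixture in which the uniform distribution has weight $\beta=|\cY|\omega$. Condition on the set of times at which the uniform component is used, and on all the other outputs. If this set has $J$ elements, the conditional probability of $t$ is at most the largest atom of a uniform multinomial distribution with $J$ trials. That atom has all its counts within one of $J/|\cY|$, so by Stirling's formula it is $O((1+J)^{-D/2})$. The Chernoff bound gives $\Pr[J<\beta\ell/2]\le e^{-\beta\ell/8}$, and the first claim follows.

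For the second claim, choose $q\in\Pi$ with $\|z-\nu q\|\le\kappa\sqrt\nu$. The set $\Pi'=q+\nu^{-1/2}(\Pi-q)$ is contained in $\Pi$ and has uniform measure $\nu^{-d/2}$. Each $q'\in\Pi'$ satisfies $\|z/\nu-q'\|\le(\kappa+2)/\sqrt\nu$. Bounding the Kullback--Leibler divergence, in nats, by the $\chi^2$ divergence, we obtain
\[
\Mult(z;q')=\Mult(z;z/\nu)\,e^{-\nu\,\mathrm{KL}(z/\nu\|q')}\ge\Mult(z;z/\nu)\,e^{-(\kappa+2)^2/\omega}.
\]
The inequalities $\sqrt k\,(k/e)^k\le k!\le e\sqrt k\,(k/e)^k$, valid for $k\ge1$, give $\Mult(z;z/\nu)\ge e^{-|\cY|}\nu^{-D/2}$. Substitute these bounds in \eqref{eq:mixture}, restrict the expectation to $\Pi'$, and use $\binom{\nu+d}{d}\ge\nu^d/d!$.
\end{proof}

\subsection{Converse}
Consider an $L$-round code with $P_e\le\epsilon$. We may assume that all its rounds are nonempty, since the bound to be proved is stronger for fewer rounds. Let $\nu_j=n_j+\dots+n_L$ and $\nu_{L+1}=0$, and put $\kappa=\sqrt{2L/(1-\epsilon)}$.

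Call a histogram $t$ of round $j$ \emph{regular} if $\dist(t,n_j\Pi)\le\kappa\sqrt{n_j}$. Given the inputs of the round, $T_j$ has its mean in $n_j\Pi$, and $\E\|T_j-\E T_j\|^2\le n_j$. By Chebyshev's inequality, the probability that some round is irregular is at most $L/\kappa^2=(1-\epsilon)/2$.

Define $V_{L+1}(z)=\mathbf 1\{z=0\}$, and for $z\in\cT_{\nu_j}$ let
\begin{equation}\label{eq:Vj}
V_j(z)=\max_{x^{n_j}}\ \sum_{t\text{ regular}}\Pr[T_j=t\mid x^{n_j}]\,V_{j+1}(z-t),
\end{equation}
with $V_j=0$ outside $\cT_{\nu_j}$. By backward induction, $V_j(z)$ bounds the probability, under any encoder, that rounds $j,\dots,L$ are all regular and together produce $z$. As in Lemma~\ref{lem:DP},
\begin{equation}\label{eq:roundsconv}
M\,\frac{1-\epsilon}{2}\le\sum_{z\in\cT_n}V_1(z).
\end{equation}

We claim that $V_j\le\theta_jU$, where $\theta_{L+1}=1$ and
\begin{equation}\label{eq:theta}
\theta_j=c_3\,\rho_j^d\,\theta_{j+1},\qquad \rho_j=\min\left\{1,\frac{1+\nu_{j+1}}{\sqrt{\nu_j}}\right\},
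\end{equation}
for a constant $c_3\ge1$. The claim holds for $j=L+1$ because $U(0)=1$. Assume that it holds for $j+1$.

If $\rho_j=1$, apply \eqref{eq:super} once for each input of round $j$. This shows that $\sum_t\Pr[T_j=t\mid x^{n_j}]\,U(z-t)\le U(z)$, and hence $V_j\le\theta_{j+1}U\le\theta_jU$.

If $\rho_j<1$, then $\nu_{j+1}\le\sqrt{\nu_j}-1$, and so $n_j\ge\nu_j/2$. By the first part of Lemma~\ref{lem:est}, the induction hypothesis and \eqref{eq:mass},
\[
V_j(z)\le c_1n_j^{-D/2}\sum_{z'\in\cT_{\nu_{j+1}}}V_{j+1}(z')\le c_12^{D/2}\,\nu_j^{-D/2}\,\theta_{j+1}(1+\nu_{j+1})^d .
\]
If $V_j(z)>0$, then $z$ is the sum of a regular histogram and a histogram of length $\nu_{j+1}$. Therefore
\[
\dist(z,\nu_j\Pi)\le\kappa\sqrt{n_j}+2\nu_{j+1}\le(\kappa+2)\sqrt{\nu_j}.
\]
The second part of Lemma~\ref{lem:est}, with $\kappa+2$ in place of $\kappa$, gives $U(z)\ge c_2\nu_j^{(d-D)/2}$. Dividing the two bounds proves the claim with $c_3=\max\{1,c_12^{D/2}/c_2\}$.

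It remains to bound the product of the $\rho_j$. Put $a_j=1+\nu_j$, so that $a_j\le2\nu_j$ for $j\le L$. Since $\min\{1,v\}\le v^{\lambda}$ for $v>0$ and $0\le\lambda\le1$,
\[
\prod_{j=1}^L\rho_j\le2^{L/2}\prod_{j=1}^L\left(\frac{a_{j+1}}{\sqrt{a_j}}\right)^{2^{j-L}}=2^{L/2}\,(n+1)^{-2^{-L}} .
\]
The equality holds because the exponents of $a_2,\dots,a_L$ cancel and $a_{L+1}=1$. Combining this with \eqref{eq:mass}, \eqref{eq:roundsconv} and \eqref{eq:theta} yields
\[
M\le\frac{2\,c_3^L\,2^{Ld/2}}{1-\epsilon}\,(n+1)^{(1-2^{-L})d}.
\]
This is the required bound on $M_L^*(n,\epsilon)$, and it implies $C_L(W)\le(1-2^{-L})d$. $\hfill\blacksquare$

\begin{thebibliography}{99}
\bibitem{KT} M. Kova\v{c}evi\'c and V. Y. F. Tan, ``Codes in the space of multisets---Coding for permutation channels with impairments,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~7, 2018.
\bibitem{Makur} A. Makur, ``Coding theorems for noisy permutation channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~11, 2020.
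\bibitem{TP} J. Tang and Y. Polyanskiy, ``Capacity of noisy permutation channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, no.~7, 2023.
\bibitem{LM} W. Lu and A. Makur, ``Permutation capacity region of adder multiple-access channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~70, 2024.
\bibitem{SD} A. Sarkar and B. K. Dey, ``Identification over permutation channels,'' arXiv preprint, 2024.
\bibitem{CS} J. Chen and Y. Sakai, ``The asymptotic capacity of the grabbag channel with and without feedback,'' arXiv:2611.24700, 2026.
\bibitem{Shannon} C. E. Shannon, ``The zero error capacity of a noisy channel,'' \emph{IRE Trans. Inf. Theory}, vol.~2, no.~3, 1956.
\bibitem{CP} T. M. Cover and S. Pombra, ``Gaussian feedback capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~35, no.~1, 1989.
\bibitem{GPZ} O. Gurel-Gurevich, Y. Peres, and O. Zeitouni, ``Localization for controlled random walks and martingales,'' \emph{Electron. Commun. Probab.}, vol.~19, 2014.
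\bibitem{Blackwell} D. Blackwell, ``An analog of the minimax theorem for vector payoffs,'' \emph{Pacific J. Math.}, vol.~6, no.~1, 1956.
\bibitem{Hajek} B. Hajek, ``Hitting-time and occupation-time bounds implied by drift analysis with applications,'' \emph{Adv. Appl. Probab.}, vol.~14, no.~3, 1982.
\bibitem{Hoeffding} W. Hoeffding, ``Probability inequalities for sums of bounded random variables,'' \emph{J. Amer. Statist. Assoc.}, vol.~58, 1963.
\bibitem{Shtarkov} Y. M. Shtarkov, ``Universal sequential coding of single messages,'' \emph{Probl. Inf. Transm.}, vol.~23, no.~3, 1987.
\bibitem{Vinberg} E. B. Vinberg, ``The theory of convex homogeneous cones,'' \emph{Trans. Moscow Math. Soc.}, vol.~12, 1963.
\bibitem{PRCS} V. Perchet, P. Rigollet, S. Chassang, and E. Snowberg, ``Batched bandit problems,'' \emph{Ann. Statist.}, vol.~44, no.~2, 2016.
\end{thebibliography}
\end{document}
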